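# A short proof of the Sawin–Shusterman–Stoll theorem on polynomials with a large gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawin, Shusterman and Stoll proved that, for a robust pair $(c,d)$ of integer polynomials, the non-reciprocal part of $x^Nc(1/x)+d(x)$ is irreducible once $N$ exceeds an explicit bound. We prove this with one use of the pigeonhole principle and one polynomial identity. A second, independent argument shows that the robustness hypothesis can be dropped: a smaller bound holds for every non-Capellian pair.

## 1. The theorem

For nonzero $u\in\mathbb Z[x]$, put $\bar u(x)=u(1/x)$ and $u^*=x^{\deg u}\bar u$. The *weight* $\|u\|$ is the sum of the squares of the coefficients of $u$. We call $u$ *reciprocal* if $u^*=\pm u$. On polynomials with nonzero constant term, $*$ is a multiplicative involution.

Prime factors are taken in $\mathbb Z[x]$, up to sign. The *non-reciprocal part* of $u$ is what remains after removing its non-constant reciprocal prime factors. The *non-cyclotomic part* is what remains after removing its cyclotomic factors.

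Throughout, $c,d\in\mathbb Z[x]$ satisfy
$$c(0)d(0)\ne0,\qquad \gcd\nolimits_{\mathbb Z[x]}(c^*,d)=1,\qquad c\neq\pm d,$$
and we write
$$f=d+x^N\bar c,\qquad \delta=\deg c+\deg d,\qquad m=\max(\deg c,\deg d),\qquad w=\|c\|+\|d\|.$$

Following [SSS, Definition 4.2], the pair $(c,d)$ is *robust* if every factorization $cd=ab$ in $\mathbb Z[x]$ satisfies the following conditions.

- **(R1)** $\|a\|+\|b\|\ge w-1$.
- **(R2)** If $\|a\|+\|b\|=w-1$, then $a+b\ne0$.
- **(R3)** If $a\bar a+b\bar b=c\bar c+d\bar d$, then $(a,b)=\pm(c,d)$ or $\pm(d,c)$.

Let $\theta=1.17628\ldots$ be Lehmer's number, and put
$$N_1=\delta+\begin{cases}2m\log w/\log\theta&\text{if }m\le27,\\ m(\log 6m)^3\log w&\text{otherwise.}\end{cases}$$

**Theorem 1.** *Let $(c,d)$ be robust and let $N>2^w\delta$.*

*(a) The non-reciprocal part of $f$ is irreducible.*

*(b) If also $N>N_1$, the non-cyclotomic part of $f$ is irreducible.*

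This is the main theorem of Sawin, Shusterman and Stoll [SSS, Theorem 1.6]. They state it with the slightly larger threshold $2^w(\delta+1)$.

### Previous results

The pair $(c,d)$ is *Capellian* if $-d/\bar c$ is an $\ell$th power in $\mathbb Q(x)$ for some prime $\ell$, or if $d/\bar c$ is $4$ times a fourth power. Building on a trick of Ljunggren [Lj], Schinzel [S1] proved (a) for every non-Capellian pair and all sufficiently large $N$. Filaseta, Ford and Konyagin [FFK] lowered his threshold to
$$\deg c+2\max\bigl\{5^{4W-15},\ m(5^{2W-8}+\tfrac14)\bigr\},$$
where $W$ is $w$ plus the number of terms of $f$. Their method is also used in the recent papers [F] and [CGHN].

Theorem 1 has a much smaller threshold, at the price of assuming robustness. Filaseta, Li, Patane and Skabelund [FLPS] later improved the threshold for robust pairs. I have seen only the abstract of [FLPS], so the comparison of proofs below is with [SSS].

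### What is new

Like [SSS], we use Ljunggren's trick, which reduces (a) to solving $gg^*=ff^*$.

In [SSS], $g$ is cut at its midpoint. The two halves satisfy only a congruence $ab\equiv cd$. A three-case lemma and a descent through successive truncations, which itself uses robustness, turn this into an equality (Lemma 4.3 and Corollary 4.4 there). Odd and even $N$ are then treated separately (Lemma 4.5).

We instead **cut $g$ where it has a gap**. The pigeonhole principle supplies the gap, and $ab=cd$ follows at once, for every pair $(c,d)$. Each of (R1)–(R3) is then used once. There is no descent and no division into odd and even $N$. In Ljunggren's reduction we reverse a single prime factor, which removes the case analysis on the number of factors in [SSS, Proposition 4.1].

Section 2 is the whole proof of (a), and it assumes nothing beyond unique factorization. Section 3 deduces (b). That step is the standard height argument, as in [SSS], and is included for completeness.

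Section 4 is not needed for Theorem 1. It removes the robustness hypothesis, which [SSS] call the main disadvantage of their result.

**Theorem 2.** *Conclusions (a) and (b) hold for every non-Capellian pair $(c,d)$ and every $N>2^{w-2}\delta$.*

To my knowledge Theorem 2 is new. It strengthens Theorem 1, since robust pairs are non-Capellian, as observed in [SSS]. None of our proofs uses that observation.

## 2. Proof of Theorem 1(a)

We have $w\ge2$, and $w\ge3$ if $\delta>0$. So $N>2\delta$ in both theorems. Hence $\deg f=N$, $\|f\|=w$, and $f^*=c+x^N\bar d\ne\pm f$. Also
$$ff^*=cd+x^N(c\bar c+d\bar d)+x^{2N}\bar c\bar d\ \equiv\ cd\pmod{x^{N-\delta}}.\tag{1}$$

Call $g\in\mathbb Z[x]$ a *twin* of $f$ if $gg^*=ff^*$. The *trivial* twins are $\pm f$ and $\pm f^*$. A twin has $g(0)\neq0$ and $\deg g=N$. Comparing coefficients of $x^N$ gives $\|g\|=w$, so a twin has at most $w$ terms.

**Lemma 3** (Ljunggren's trick). *If every twin of $f$ is trivial, the non-reciprocal part of $f$ is irreducible.*

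*Proof.* Since $f$ is not reciprocal, it has a non-reciprocal prime factor. Let $p$ be any such factor, and write $f=pu$. Then $p^*u$ is a twin other than $\pm f$, so it equals $\pm f^*=\pm p^*u^*$. Thus $u$ is reciprocal. In particular, $p$ divides $f$ to a higher power than $p^*$ does.

If $u$ had a non-reciprocal prime factor $q$, then $q^*$ would also divide $u$. By what we just proved, each of $q,q^*$ would divide $f$ to a higher power than the other, which is absurd. So $p$ is the non-reciprocal part of $f$, up to a constant. ∎

**Lemma 4.** *If $(c,d)$ is robust and $N>2^w\delta$, every twin $g$ of $f$ is trivial.*

*Proof.* Note that $N>4\delta$.

*Step 1: cut at a gap.* The polynomial $g$ has at most $w-2$ exponents $e$ other than $0$ and $N$. Each gives the exponent $N-e$ of $g^*$, and at most one of $e$ and $N-e$ is less than $N/2$. So at most $w-2$ integers in $(0,N/2)$ are exponents of $g$ or $g^*$. The $w-1$ intervals
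$$(s,2s],\qquad s=\delta,\ 2\delta,\ 4\delta,\ \dots,\ 2^{w-2}\delta,$$
are disjoint and lie in $(0,N/2)$. Hence one of them contains no exponent of $g$ or $g^*$. (If $\delta=0$, take $s=0$.)

For this $s$, let $a$ and $b$ consist of the terms of degree at most $s$ in $g$ and $g^*$ respectively. Since $2s<N-\delta$, (1) gives
$$ab\equiv gg^*\equiv cd\pmod{x^{2s+1}}.$$
Both $ab$ and $cd$ have degree at most $2s$, so $ab=cd$.

*Step 2: expand.* Now $\deg a+\deg b=\delta<N$, so $a$ and $x^N\bar b$ are disjoint parts of $g$. By (R1), the rest of $g$ has weight at most $1$. Thus
$$g=a+\varepsilon x^k+x^N\bar b,\qquad \varepsilon\in\{0,\pm1\},\qquad \|a\|+\|b\|=w-\varepsilon^2,$$
for some $0\le k\le N$. Since $ab=cd$, the equation $gg^*-ff^*=0$ reads
$$\varepsilon\bigl(x^kb+x^{N-k}a\bigr)+x^N\bigl(\varepsilon^2+a\bar a+b\bar b-c\bar c-d\bar d\bigr)+\varepsilon x^N\bigl(x^{k}\bar a+x^{N-k}\bar b\bigr)=0.\tag{2}$$

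Suppose $\varepsilon\ne0$. Then (2) gives $x^kb+x^{N-k}a\equiv0\pmod{x^{N-\delta}}$. As $a(0)b(0)\ne0$ and $\min(k,N-k)\le N/2<N-\delta$, this forces $k=N-k$. So $x^{N/2-\delta}$ divides $a+b$, which has degree at most $\delta<N/2-\delta$. Hence $a+b=0$, contrary to (R2).

Therefore $\varepsilon=0$, and (2) says that $a\bar a+b\bar b=c\bar c+d\bar d$. By (R3), $g=\pm f$ or $g=\pm f^*$. ∎

Lemmas 3 and 4 prove Theorem 1(a).

## 3. From (a) to (b)

Let $h$ be the absolute logarithmic height. The constant $N_1$ is built from two published estimates, the same two that [SSS] use. If $\alpha$ is a root of a reciprocal, irreducible, non-cyclotomic integer polynomial of degree $n\ge2$, then
$$n\,h(\alpha)\ge\log\theta\ \text{ for } n\le54\quad\text{[MRW]},\qquad n\,h(\alpha)>\frac{2}{(\log 3n)^3}\quad\text{[V, Corollary 2]}.\tag{3}$$

Cyclotomic polynomials are reciprocal. So it suffices to show that if $f$ has a non-constant, reciprocal, non-cyclotomic prime factor $p$, then $N\le N_1$. Let $n=\deg p$, and let $\alpha$ be a root of $p$. We have $n\ge2$, because the only reciprocal linear primes are $x\pm1$.

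In $\mathbb Z[x^{\pm1}]$, the polynomial $p$ divides
$$\bar d f-\bar c f^*=d\bar d-c\bar c.$$
The right side is nonzero. Otherwise the coprimality of $d,\bar c$ and of $c,\bar d$ would give $d\mid c$ and $c\mid d$, so $c=\pm d$. Hence $n\le2m$.

By coprimality $c^*(\alpha)\neq0$, so $\alpha^N=\beta/\gamma$ with $\beta=-\alpha^{\deg c}d(\alpha)$ and $\gamma=c^*(\alpha)$. These are values at $\alpha$ of integer polynomials of degree at most $\delta$, whose coefficients have absolute values summing to at most $w$. So at each place $v$ of $K=\mathbb Q(\alpha)$,
$$\max(|\beta|_v,|\gamma|_v)\le w_v\max(1,|\alpha|_v)^\delta,$$
where $w_v=w$ at infinite places and $w_v=1$ at finite places. Take logarithms and sum over $v$ with weights $[K_v:\mathbb Q_v]/n$. The product formula gives
$$Nh(\alpha)=h(\beta/\gamma)\le\delta h(\alpha)+\log w.$$
By (3) and $n\le2m$, we get $N\le\delta+(\log w)/h(\alpha)\le N_1$. This completes the proof of Theorem 1. ∎

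## 4. Removing robustness

Lemma 3 and Section 3 do not use robustness. To prove Theorem 2, it therefore suffices to show again that all twins are trivial.

We lift the equation $gg^*=ff^*$ to two variables, an idea going back to [S1] and [FFK]. In place of the Diophantine approximation of [FFK], we use Cramer's rule. The determinant estimate below is a special case of an inequality of Schinzel [S2]. Konyagin and Lev [KL] and Lev [Le] use it in a similar way for Freiman isomorphisms.

**Lemma 5.** *Let $E$ be a set of $n+1$ integers containing $0$ and $N$, where $N>2^{n-1}\delta$. There is a map $\phi:E\to\mathbb Z$, not identically zero, such that $\phi(0)=0$ and*

*(i) $\phi(i)-\phi(j)=0$ whenever $|i-j|\le\delta$;*

*(ii) $\phi(i)-\phi(j)=\phi(k)-\phi(l)$ whenever $i-j=k-l$.*

*Proof.* Call a row *simple* if its entries are zero apart from at most one $1$ and at most one $-1$. A square matrix with simple rows has determinant $0$ or $\pm1$. Indeed, either every row sums to zero, or some row has a single nonzero entry, in which case we expand along it and use induction.

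Conditions (i) and (ii) are homogeneous linear equations in the $n$ unknowns $\phi(i)$, $i\ne0$. A row of type (i) is simple, and a row of type (ii) is a sum of two simple rows. Suppose there is no nonzero solution. Then some $n$ of the rows form a nonsingular integer matrix $L$. Let $t$ of these rows be of type (i).

Let $z$ be the vector $(i)_{i\in E\setminus\{0\}}$. The entries of $Lz$ vanish in the rows of type (ii), and have absolute value at most $\delta$ in the other $t$ rows. By Cramer's rule, $N\det L$ is the determinant obtained from $L$ by replacing the column indexed by $N$ with $Lz$.

Expand along that column. Splitting the $n-t$ rows of type (ii) writes each of the $t$ relevant minors as a sum of $2^{n-t}$ determinants with simple rows. Hence
$$N\le|N\det L|\le t\,2^{n-t}\delta\le2^{n-1}\delta,$$
a contradiction. ∎

We use Capelli's theorem [La, Chapter VI, Theorem 9.1]. It says that for $\gamma\ne0$ in a field $K$, the polynomial $y^\nu-\gamma$ is irreducible for every $\nu\ge1$, unless $\gamma$ is an $\ell$th power in $K$ for some prime $\ell$ or is $-4$ times a fourth power.

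*Proof of Theorem 2.* Let $g=\sum_{i\in E}g_ix^i$ be a twin of $f$, with all $g_i\ne0$. Since $|E|\le w$, Lemma 5 applies. Changing the sign of $\phi$ if necessary, assume $\nu=\phi(N)\ge0$. Put
$$G=\sum_{i\in E}g_ix^iy^{\phi(i)},\qquad F=d+y^\nu x^N\bar c,$$
and let the bar now invert both variables.

By (ii), $G\bar G$ is obtained from
$$g\bar g=f\bar f=x^{-N}cd+(c\bar c+d\bar d)+x^N\bar c\bar d$$
by multiplying the term in $x^{i-j}$ by $y^{\phi(i)-\phi(j)}$. The three summands have disjoint supports, because $N>2\delta$. By (i), the middle summand is unchanged. If $i-j\ge N-\delta$, then $i\ge N-\delta$ and $j\le\delta$, so (i) gives $\phi(i)-\phi(j)=\nu$. Thus the last summand is multiplied by $y^\nu$, and likewise the first by $y^{-\nu}$. That is,
$$G\bar G=F\bar F.$$
Comparing the highest powers of $y$ gives $\nu=\max\phi-\min\phi>0$.

The polynomial $x^N\bar c$ has degree $N$ and is coprime to $d$. So if $\gamma=-d/(x^N\bar c)$ is a constant times an $\ell$th power in $\mathbb Q(x)$, for any $\ell\geq2$, then $\ell\mid N$ and $x^N$ is itself an $\ell$th power. Either exception in Capelli's theorem would therefore make $(c,d)$ Capellian. Hence $F$ is irreducible over $\mathbb Q(x)$. By Gauss's lemma it is prime in $\mathbb Z[x,y]$, and so also in $\mathbb Z[x^{\pm1},y^{\pm1}]$.

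It follows that $F$ divides $G$ or $\bar G$. Setting $y=1$ shows that $f$ divides $g$ or $g^*$. These three polynomials have the same degree and weight, so $g$ is a trivial twin. Lemma 3 and Section 3 finish the proof. ∎

The strict inequality in Theorem 2 is needed. For the non-Capellian pair $c=1-x$, $d=-1-x$ we have $2^{w-2}\delta=8$. At $N=8$, as recorded in [SSS, Section 7],
$$x^8-x^7-x-1=(x^2+1)(x^3-x^2+1)(x^3-x-1).$$
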